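\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\hp}{\widehat p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\begin{document}

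\title[Large deviations for step reinforced walks]{Large deviations on the whole axis\\ and a second phase transition\\ for step reinforced random walks\\ with regularly varying memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the logarithmic asymptotics of the upper tail of a step reinforced random walk with regularly varying memory. Cram\'er's theorem breaks down for every memory parameter $p\in(0,1)$: a linear deviation has exponentially small probability if and only if the innovations are bounded above.

For innovations that are unbounded above, have finite variance and have a light upper tail, one formula covers all $p$ and all deviations from the central limit scale to the linear scale. No regularity of the tail is assumed. The formula combines a Gaussian contribution with that of one large innovation which is repeated atypically often. On the linear scale, the first step and its copies alone give the rate.

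The cost of the repetitions has a phase transition at $p=\gamma/(\gamma+1)$, where $\gamma$ is the index of the memory. This is strictly below the critical value for the fluctuations. For uniform memory and standard Gaussian innovations we obtain
$\log\bP(S_n\ge nx)\sim-(\frac32-p)(p^pxn^{1-p})^{2/(3-2p)}$.
\end{abstract}

\subjclass[2020]{Primary 60F10; Secondary 60K50, 60C05.}
\keywords{step reinforced random walk, large deviations, moderate deviations, regular variation, random recursive forest, relative entropy}
\maketitle

\section{Introduction}

An ordinary random walk, whose centered steps have an exponential moment, exceeds the level $nx$ at time $n$ with exponentially small probability. Cram\'er's theorem identifies the rate. This article asks what replaces that theorem when the walker remembers its past.

Let the \textit{innovations} $\{\xi_n\}_{n\ge1}$ be independent copies of a centered random variable $\xi$. Fix a \textit{memory parameter} $p\in(0,1)$ and a positive \textit{memory sequence} $\{\mu_n\}$, regularly varying of index $\gamma>-1$, and put $\nu_n=\mu_1+\dots+\mu_n$. For $n\ge2$, let $\alpha_n$ be Bernoulli with parameter $p$, and let $\bP(\beta_n=k)=\mu_k/\nu_{n-1}$ for $1\le k<n$. All these variables are independent. The \textit{Step Reinforced Random Walk with Regularly Varying Memory (SRRW-RVM)} is
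\[
S_n=X_1+\dots+X_n,\qquad X_1=\xi_1,\qquad X_n=\alpha_nX_{\beta_n}+(1-\alpha_n)\xi_n .
\]
Constant $\mu_n$ gives the usual step reinforced walk. If in addition $\xi=\pm1$, one obtains the \textit{Elephant Random Walk (ERW)} of Sch\"utz and Trimper~\cite{ST}.

The typical behavior of the walk is described by
\[
b=p(\gamma+1)-\gamma<1,\qquad \hp=\frac{\gamma}{\gamma+1},\qquad p_c=\frac{\gamma+1/2}{\gamma+1}.
\]
Note that $b=0$ at $p=\hp$ and $b=1/2$ at $p=p_c$. Following Laulin~\cite{L} and Bertenghi and Laulin~\cite{BL}, Majumdar and Maulik~\cite{MM} proved the law of large numbers and the fluctuation theorems for all parameters. The walk is diffusive for $p<p_c$ and grows roughly like $n^b$ for $p>p_c$. At $p_c$, the slowly varying part of the memory decides its behavior. In these results $\hp$ appears only as a removable singularity of a covariance kernel.

Rare events have been studied mainly for uniform memory and finitely many possible steps. Large deviation principles at speed $n$ are due to Franchini~\cite{Fr} for two-color urns and to Budhiraja and Waterbury~\cite{BW} for reinforced chains on finite spaces. See also Bertoin and Mallein~\cite{BM} and, for the multidimensional ERW, Fatras~\cite{Fa}. Moderate deviations of the ERW were obtained in~\cite{FHM}. Fan, Liang and Ma~\cite{FLM} treat an ERW with unbounded random step sizes. In that model only the direction of a step is recalled, so a large step is not repeated. In the physics literature, Jack and Harris~\cite{JH} identified two mechanisms for rare events under long memory: an initial giant leap, which can reduce the speed, and a long initial excursion. We know of no large deviation theorem for step reinforced walks with unbounded innovations, even for uniform memory and Gaussian innovations.

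\subsection{Main contributions of the present work}
We first show that the speed is $n$ exactly when the innovations are bounded above. For bounded innovations we give the rate function. In the unbounded case, no moment condition restores exponential decay.

Our main theorem determines $\log\bP(S_n\ge x_n)$ up to a factor $1+o(1)$, from the central limit scale to the linear scale. It holds for every $p$, including $\hp$ and $p_c$, and for every regularly varying memory. The rate is the least total cost of three effects: a Gaussian fluctuation of the many small contributions, a large first innovation, and an excess of copies of that innovation. For independent summands, a competition between a Gaussian fluctuation and one big jump is a feature of heavy tails, going back to Nagaev~\cite{N}. Here it occurs however light the unbounded tail is. The optimal strategy uses both mechanisms of~\cite{JH} at once.

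We then compute the cost of the copies and find that it changes its form at $\hp$. Thus $\hp$ is a critical point for the large deviations, although it is not one for the fluctuations.

The proofs start from the representation of the walk by a random forest, due to K\"ursten~\cite{Ku} and Businger~\cite{Bu}. We bound probabilities by a convex optimization problem, combining the conditioning argument of Csisz\'ar~\cite{Cs} with the chain rule for relative entropy, which is also the basis of~\cite{BW}. The key new estimate, Lemma~\ref{lem:merge}, shows that several clusters can be merged into one at a bounded cost per cluster. Together with the van den Berg--Kesten--Reimer inequality~\cite{BK,R}, it reduces the upper bound to a single cluster. This is why no regularity of the tail of $\xi$ is needed.

\subsection{Notations and Conventions}
We write $[n]=\{1,\dots,n\}$ and $b^+=\max\{b,0\}$. Real indices are rounded up, and dependence on $n$ is often suppressed. Positive constants $c,C$ may change from line to line and may depend on $p$, $\{\mu_n\}$, the law of $\xi$ and the indicated parameters. The relation $\asymp$ means that the ratio is bounded above and below by such constants. Relative entropy is denoted by $\KL(\cdot|\cdot)$, and
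\[
H(u|v)=u\log\frac uv+(1-u)\log\frac{1-u}{1-v}.
\]
For $z\in\mathbb R^n$, and for a bounded function $u$ on an interval $(0,M]$, we put
\[
(Tz)_l=\frac p{\nu_{l-1}}\sum_{i<l}\mu_iz_i\quad(l\ge2),\qquad (Tz)_1=0,\qquad
\overline u(s)=\frac{\gamma+1}{s^{\gamma+1}}\int_0^st^\gamma u(t)\,dt .
\]
Both operations are also applied to families of measures.

We use Karamata's theorem, the uniform convergence theorem and Potter's bounds~\cite[Chapter 1]{BGT} freely. In particular, $\nu_l\sim l\mu_l/(\gamma+1)$, and $\mu_i\asymp\mu_l$ for $l/2\le i\le l$. As in~\cite{MM}, let $a_n=\prod_{i<n}(1+p\mu_{i+1}/\nu_i)^{-1}$. Then $\{a_n\mu_n\}$ is regularly varying of index $-b$.

\subsection{Outline of the rest of the article}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:forest} introduces the forest, and Section~\ref{sec:cost} analyzes the optimization problem. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and the lower bound, which are combined in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives explicit rates. The appendix computes the constant at $p=\hp$.

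\section{Main Results}\label{sec:results}

We begin with the linear scale, where a first moment suffices.

\begin{theorem}[Dichotomy on the linear scale]\label{thm:dich}
Let $\xi$ be integrable and centered, with law $\sF$, and let $x>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ is unbounded above, then $n^{-1}\log\bP(S_n\ge nx)\to0$.
\item If $\xi$ is bounded above, then $\limsup n^{-1}\log\bP(S_n\ge nx)<0$.
\item If $\xi$ is bounded and $x<\operatorname{ess\,sup}\xi$, then $n^{-1}\log\bP(S_n\ge nx)\to-I(x)$, where
\[
I(x)=\inf\left\{\int_0^1\KL\big(\sq_s\,\big|\,(1-p)\sF+p\overline\sq_s\big)\,ds:\ \int_0^1\!\!\int z\,\sq_s(dz)\,ds\ge x\right\}.
\]
The infimum is over measurable families of probability measures on the support of $\sF$.
\end{enumerate}
\end{theorem}

For uniform memory and finite support, part (c) is a form of the result of~\cite{BW}. Our main purpose is to find the true rate in case (a), and below the linear scale. Define
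\begin{gather*}
\Lambda(y)=-\log\bP(\xi\ge y),\qquad
m_j=1+pa_j\mu_j\sum_{l=j}^{n-1}\frac1{a_l\nu_l},\qquad V_n(r)=\sum_{r<j\le n}m_j^2,\\
K_n(r)=\max\Big\{\sum_{l=1}^nu_l:\ u\in[0,1]^n,\ \sum_{l=2}^nH\big(u_l\,\big|\,(Tu)_l\big)\le r\Big\}.
\end{gather*}
We shall see that $m_j$ is the mean number of occurrences of the $j$-th step up to time $n$. Similarly, $K_n(r)$ is the number of occurrences of the first step that is reached with probability about $e^{-r}$. For $R\ge\Lambda(0)$, put
\begin{align}
\cQ_n(R)&=\sup\Big\{\sqrt{2r_1V_n(R)}+yK_n(r_2):\ r_1,r_2,y\ge0,\ r_1+r_2+\Lambda(y)\le R\Big\},\label{eq:Q}\\
\cR_n(x)&=\inf\{R\ge\Lambda(0):\cQ_n(R)\ge x\}.\nonumber
\end{align}
We call a triple $(r_1,r_2,y)$ in~\eqref{eq:Q} \textit{admissible} for $R$. The two summands are its \textit{Gaussian term} and its \textit{cluster term}.

\begin{assum}\label{ass}
We have $\bE\xi=0$, $\bE\xi^2=1$ and $\Lambda(y)/\log y\to\infty$ as $y\to\infty$. If $p=\hp$, we require $\Lambda(y)/(\log y)^2\to\infty$.
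\end{assum}

For $p\ne\hp$, the tail condition says that $\xi^+$ has all moments. For every $p$, it is weaker than the existence of an exponential moment.

\begin{theorem}[Large deviations on the whole axis]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $x_n/\sqrt{\Var S_n}\to\infty$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\xi$ is unbounded above and $x_n=O(n)$, or
\item $p\le p_c$ and $x_n=o(n)$.
\end{enumerate}
Then $\cR_n(x_n)\to\infty$, $\cR_n(x_n)=o(n)$ and
\[
-\log\bP(S_n\ge x_n)\sim\cR_n(x_n).
\]
\end{theorem}

Let $Z_1$ be the number of steps up to time $n$ that originate from $\xi_1$, including the first step itself.

\begin{corollary}[The first step determines the rate]\label{cor:first}
Let Assumption~\ref{ass} hold, and let $\xi$ be unbounded above. Then, for every $x>0$,
\[
-\log\bP(S_n\ge nx)\sim-\log\bP(Z_1\xi_1\ge nx)\sim\inf\{r+\Lambda(y):\ r,y\ge0,\ yK_n(r)\ge nx\}.
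\]
\end{corollary}

It remains to evaluate $K_n$. For $b\neq0$, let $\kappa=\sup_{M>0}\kappa_M$, where
\[
\kappa_M=\sup\left\{\int_0^Ms^{-b^+}(u-p\overline u)\,ds:\ u:(0,M]\to[0,1],\ \int_0^MH(u|p\overline u)\,ds\le1\right\}.
\]

\begin{theorem}[Phase transition at $\hp$]\label{thm:K}
Let $r\to\infty$ and $r=o(n)$. If $p=\hp$, assume also that $r/(\log n)^2\to\infty$. Then $-\log\bP(Z_1\ge K_n(r))\sim r$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $p<\hp$, then $K_n(r)\sim r/(\rho-1-\log\rho)$, where $\rho=p/\hp$.
\item If $p=\hp$ and $\mu_n=n^\gamma(1+O(1/n))$, then $K_n(r)\sim2\gamma^2\pi^{-2}\,r\log^2(n/r)$.
\item If $p>\hp$, then $0<\kappa<\infty$ and
$K_n(r)\sim\kappa\,\dfrac{\gamma+b}{b}\,\dfrac{ra_r\mu_r}{a_n\mu_n}$.
\end{enumerate}
For uniform memory, $\kappa=p^{-p}(1-p)^{-(1-p)}$.
\end{theorem}

\begin{remark}
For $\gamma>0$, a late step is directly copied about $\rho$ times on average. Thus $\hp$ is the value at which its family of copies becomes supercritical. For $\gamma\le0$, only case (c) occurs.
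\end{remark}

\begin{remark}\label{rem:V}
Let $R\to\infty$ and $R=o(n)$, and put $v_n^2=\sum_{k\le n}a_k^2\mu_k^2$. Karamata's theorem gives
\[
V_n(R)\sim\begin{cases}\varsigma^2n,\quad\text{with }\varsigma^2=\dfrac{2\gamma^2+2\gamma+1-b}{(1-b)(1-2b)},&p<p_c,\\[2ex]
(2\gamma+1)^2(v_n^2-v_R^2)/(a_n\mu_n)^2,&p=p_c.\end{cases}
\]
Here $\varsigma^2$ is the limiting variance in~\cite{MM}. At $p_c$, the first $R$ steps drop out of the effective variance. For $p>p_c$, the Gaussian term is negligible in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not cover polynomial upper tails. Nor does it cover $p>p_c$ when $\xi$ is bounded above. Lower tails are obtained by applying the results to $-\xi$.
\end{remark}

\section{The Forest and Preliminary Estimates}\label{sec:forest}

In Sections~\ref{sec:forest}--\ref{sec:lower}, $R=R_n$ denotes a sequence with $R\to\infty$ and $R=o(n)$.

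Join $l\ge2$ to its \textit{parent} $\beta_l$ if $\alpha_l=1$. Otherwise, and for $l=1$, call $l$ a \textit{root}. This gives a random forest on $[n]$, independent of the innovations. Let $\cF_N$ be generated by its restriction to $[N]$. Let $D_j$ be the number of descendants of $j$, including $j$. Put $Z_j=D_j$ if $j$ is a root and $Z_j=0$ otherwise, and write $Z_J=\sum_{j\in J}Z_j$. Then
\[
S_n=\sum_{j=1}^nZ_j\xi_j .
\]

The expected $\mu$-weight of the descendants of $i$ is multiplied by $1+p\mu_{k+1}/\nu_k$ when vertex $k+1$ arrives. Hence $l>i$ descends from $i$ with probability
\[
G(i,l)=\frac{pa_i\mu_i}{a_{l-1}\nu_{l-1}},
\]
and $m_j=\bE D_j$. Since $G$ is the kernel of $T+T^2+\cdots$, every $z\in\mathbb R^n$ satisfies, with $d=z-Tz$,
\begin{equation}\label{eq:green}
(Tz)_l=\sum_{i<l}G(i,l)d_i,\qquad\sum_lz_l=\sum_lm_ld_l .
\end{equation}
In particular, $S_n=\sum_lm_l\Delta_l$, where the $\Delta_l=X_l-(TX)_l$ are martingale differences. Each $X_l$ has the law of $\xi$. So for unit variance we have $1-p^2\le\bE\Delta_l^2\le1$, and $\Var S_n\asymp V_n(0)$.

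We measure cluster sizes against
\[
g_j=\frac{a_j\mu_j}{a_n\mu_n}\quad\text{if }b>0,\qquad g_j=(n/j)^{1/10}\quad\text{if }b\le0 .
\]
Up to a factor depending on $n$, this is a fixed regularly varying sequence, of index $-b_0$ with $b_0\in(0,1)$. By Potter's bounds, for $1\le i<l\le n$ and $1\le N\le n$,
\begin{equation}\label{eq:g}
G(i,l)\le\frac{Cg_i}{lg_l},\qquad g_l\le Cg_i,\qquad\sum_{l>N}\frac{g_l}l\le Cg_N,\qquad\sum_{l\le N}g_l\le CNg_N .
\end{equation}
Also $1\le m_j\le Cg_j$. Moreover, $m_j\asymp g_j$ if $b>0$, and $m_j\asymp1$ if $b<0$. Karamata's theorem gives
\begin{equation}\label{eq:m}
m_R\sim\frac{\gamma+b}{b}\,g_R\quad\text{if }b>0,\qquad m_R\to\frac1{1-\rho}\quad\text{if }b<0 .
\end{equation}

\begin{lemma}\label{lem:V}
Fix $M>0$, and write $V=V_n(R)$.
\begin{enumerate}[label=(\alph*)]
\item We have $\sum_{j>MR}g_j^2\le C_MV$ and $\sum_{j>R}\bE Z_j^2\le V$.
\item If $b>1/2$, then $V\asymp Rg_R^2$.
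\item If $b\le1/2$, then $Rg_R^2=o(V)$ and $\sum_{j>MR}\bE Z_j^2\sim V_n(MR)\sim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V\asymp\sum_{j>R}g_j^2$, both sides being of order $n$ if $b\le0$. Also, for $M>1$,
\[
\sum_{R<j\le MR}g_j^2\sim Rg_R^2\int_1^Ms^{-2b_0}\,ds .
\]
The integral diverges as $M\to\infty$ exactly when $b\le1/2$. Together with Potter's bounds, this gives all the claims that do not involve $Z_j$.

For the others, consider the walk whose innovations are $0$ up to time $N=\lfloor MR\rfloor$ and uniform on $\{-1,1\}$ afterwards. Computing its variance in two ways gives
\[
\sum_{j>N}\bE Z_j^2=\sum_{l>N}m_l^2\big(\bE X_l^2-\bE(TX)_l^2\big)\le V_n(N).
\]
By~\eqref{eq:green} and~\eqref{eq:g}, for $l>N$,
\[
1-\bE X_l^2\le\sum_{i\le N}G(i,l)\le\frac{CNg_N}{lg_l},\qquad
\bE(TX)_l^2\le\sum_{i<l}G(i,l)^2\le\frac{Cg_1}{lg_l}.
\]
Both bounds are small for $l\ge M'N$ with $M'$ large. For $b\le1/2$ we have $V_n(M'N)\sim V$, which completes the proof.
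\end{proof}

\begin{lemma}\label{lem:BK}
Let $J_1,\dots,J_s\subset[n]$ be disjoint, and let $f_1,\dots,f_s$ be nonnegative and nondecreasing. Then $\bE\prod_if_i(Z_{J_i})\le\prod_i\bE f_i(Z_{J_i})$.
\end{lemma}

\begin{proof}
The forest is given by independent coordinates, one for each vertex, which record its parent or that it is a root. The event $\{Z_{J_i}\ge k_i\}$ is guaranteed by the coordinates of the vertices in the trees rooted in $J_i$. These sets of vertices are disjoint. Reimer's theorem~\cite{R} states that two events of a finite product space are guaranteed by disjoint sets of coordinates with probability at most the product of their probabilities. Iterating it proves the lemma for $f_i=\one_{[k_i,\infty)}$. On the nonnegative integers, each $f_i$ is a nonnegative combination of such indicators.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\bE\xi=0$ and $\bE\xi^2=1$, and let $c_j\ge0$ be finitely many deterministic weights.
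\begin{enumerate}[label=(\alph*)]
\item We have $\bP(\sum_jc_j\xi_j\ge0)\ge c$, where $c>0$ does not depend on the weights.
\item Let $r\to\infty$. Suppose that, for a set $J$, we have $W=\sum_{j\in J}c_j^2>0$ and $\max_{j\in J}c_j^2=o(W/r)$. Then $\bP(\sum_jc_j\xi_j\ge\sqrt{2rW})\ge e^{-(1+o(1))r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y=\sum_jc_j\xi_j$, with $\sum_jc_j^2=1$. The Marcinkiewicz--Zygmund and Jensen inequalities give
\[
2\bE Y^+=\bE|Y|\ge c\,\bE\Big(\sum_jc_j^2\xi_j^2\Big)^{1/2}\ge c\,\bE|\xi| .
\]
By the Cauchy--Schwarz inequality, $\bP(Y>0)\ge(\bE Y^+)^2$.

(b) Fix $t>0$. Split $J$ into $k=\lceil2r/t^2\rceil$ groups, in each of which the $c_j^2$ add up to $(1+o(1))W/k$. By Lindeberg's theorem, each group sum exceeds $t\sqrt{W/k}$ with probability $\psi(t)+o(1)$, where $\psi$ is the standard Gaussian tail. Since $kt\sqrt{W/k}\ge\sqrt{2rW}$, part (a) applied outside $J$ gives the lower bound $c(\psi(t)+o(1))^k$. Now let $t\to\infty$ and use $\log\psi(t)\sim-t^2/2$.
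\end{proof}

\section{The Cost of Repetitions}\label{sec:cost}

This section is deterministic. We call $u\in[0,1]^n$ a \textit{profile}, $\sum_lu_l$ its \textit{mass} and $\sum_{l\ge2}H(u_l|(Tu)_l)$ its \textit{cost}. Since $H$ is jointly convex, $K_n$ is concave and nondecreasing. The function
\[
H_+(u|v)=\sup_{t\ge0}\big\{tu-\log(1+v(e^t-1))\big\}
\]
equals $H(u|v)$ for $u\ge v$ and vanishes otherwise. It is jointly convex, nondecreasing in $u$ and nonincreasing in $v$. For $t\ge0$,
\begin{equation}\label{eq:H}
H(u|v)\ge tu-v(e^t-1),\qquad H_+(u|v)\le u\log^+(u/v).
\end{equation}

To \textit{raise} $u$ after $j$, keep $u_1,\dots,u_j$ and successively put $u_l'=\max\{u_l,(Tu')_l\}$ for $l>j$. Then $u'\ge u$ and
\[
H(u_l'|(Tu')_l)\le H_+(u_l|(Tu)_l)\qquad\text{for }l>j .
\]
So in the definition of $K_n$ we may replace $H$ by $H_+$. We may also assume that $d=u-Tu\ge0$.

The profile with $u=1$ on $[k]$ and $u=Tu$ afterwards shows that
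\begin{equation}\label{eq:Klow}
K_n(r)\ge(1-p)\sum_{l\le k}m_l,\qquad k=\min\{n,\lfloor r/\log(1/p)\rfloor\}.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $u$ be a profile with $d=u-Tu\ge0$ and $\sum_{l>N}H(u_l|(Tu)_l)\le r$, where $N\ge1$. Then, for $0<\lambda\le c/g_N$,
\begin{equation}\label{eq:tail}
\sum_{l>N}g_ld_l\le\frac{2r}\lambda+C\lambda g_N\sum_{l\le N}g_ld_l .
\end{equation}
Consequently, for $1\le r\le n$, every profile with $d\ge0$ and cost at most $r$ satisfies $\sum_lg_ld_l\le Crg_r$. In particular, $K_n(r)\le Crg_r$.
\end{lemma}

\begin{proof}
For $l>N$, apply~\eqref{eq:H} with $t=\lambda g_l\le1$. This gives
\[
\lambda g_ld_l\le H(u_l|(Tu)_l)+\lambda^2g_l^2(Tu)_l .
\]
By~\eqref{eq:green} and~\eqref{eq:g}, we have $\sum_{l>N}g_l^2(Tu)_l\le Cg_N\sum_ig_id_i$. Sum over $l>N$ and absorb the terms with $i>N$ into the left side, which is possible when $c$ is small. This proves~\eqref{eq:tail}. For the consequences, take $N=\lceil r\rceil$ and $\lambda=c/g_N$, and use $d\le1$ and $m_l\le Cg_l$.
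\end{proof}

The next lemma merges clusters. It shows that exempting a set $J$ from the cost saves essentially only $O(|J|)$, wherever $J$ is located.

\begin{lemma}[Merging]\label{lem:merge}
Let $\delta\in(0,1)$ and $\emptyset\ne J\subset[n]$. Let $u$ be a profile with
\[
\sum_{l\ge2,\ l\notin J}H_+(u_l|(Tu)_l)\le r .
\]
Then there is a profile $u'$ with
\[
\sum_lu_l'\ge(1-\delta)\sum_lu_l,\qquad\sum_{l\ge2}H_+(u_l'|(Tu')_l)\le r+C_\delta|J| .
\]
Moreover, $u_l'\le u_l\one_{\{l\notin J\}}+\delta$ for all $l>C_\delta|J|$.
\end{lemma}

\begin{proof}
We spread each point of $J$ over the times comparable to it. Put
\[
f_l=\sum_{j\in J}\min\Big\{\frac l{j^2},\frac j{l^2}\Big\}.
\]
Then $\sum_lf_l\le2|J|$ and $f_l\le|J|/l$. Also $f_i\ge f_l/2$ for $l/2\le i\le l$. Let $A=C_0/\delta$, with $C_0$ a large constant, and put
\[
L=\lceil2A|J|\rceil,\qquad w=\min\{1,Af\},\qquad J'=J\setminus[L].
\]
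We have $w_i=Af_i$ for $i\ge L/2$. Therefore $(Tw)_l\ge cw_l$ for $l>L$.

For $j\in J'$, the $j$-th summand of $f$ has mass at least $1/4$ on $[j/2,j]$, and $\mu_i\asymp\mu_j$ on this interval. Hence, if $C_0$ is large,
\begin{equation}\label{eq:dom}
T\one_{J'}\le\frac\delta2Tw,\qquad|J'|\le\delta\sum_lw_l .
\end{equation}

Define $u_l'=1$ for $l\le L$, and $u_l'=(1-\delta)u_l\one_{\{l\notin J\}}+\delta w_l$ for $l>L$. Then
\[
u'\ge(1-\delta)u-\one_{J'}+\delta w
\]
everywhere. By~\eqref{eq:dom}, this gives the bound on the mass, as well as $Tu'\ge(1-\delta)Tu+\frac\delta2Tw$. For $l>L$, convexity and monotonicity of $H_+$ now yield
\begin{align*}
H_+(u_l'|(Tu')_l)&\le\one_{\{l\notin J\}}H_+(u_l|(Tu)_l)+\delta H_+\big(w_l\,\big|\,(Tw)_l/2\big)\\
&\le\one_{\{l\notin J\}}H_+(u_l|(Tu)_l)+Cw_l .
\end{align*}
Each $l$ with $2\le l\le L$ costs $\log(1/p)$. As $L$ and $\sum_lw_l$ are at most $C_\delta|J|$, the lemma follows.
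\end{proof}

\begin{lemma}\label{lem:growth}
There is a constant $C$ such that, for all large $n$,
\[
K_n(r+\eps R)\ge(1+\eps/C)K_n(r)\qquad\text{for }0\le r\le R\text{ and }0<\eps<1 .
\]
\end{lemma}

\begin{proof}
It suffices to prove that $K_n(CR)\ge2K_n(R)$ for some $C\ge1$. Indeed, with $t=\eps/C$, concavity then gives
\[
K_n(r+\eps R)\ge(1-t)K_n(r)+tK_n(CR)\ge(1+t)K_n(r).
\]

Let $u$ attain $K_n(R)$, with $d\ge0$. By~\eqref{eq:green},~\eqref{eq:g} and Lemma~\ref{lem:tail}, we have $(Tu)_l\le CRg_R/(lg_l)$. This is at most $1/16$ for $l\ge C_1R$. Each such $l$ with $u_l>1/8$ costs at least $H(\frac18|\frac1{16})$. So $J=\{1\}\cup\{l:u_l>1/8\}$ has $O(R)$ elements.

Lemma~\ref{lem:merge} with $\delta=1/8$ gives a profile $u'$ of mass at least $\frac78K_n(R)$ and $H_+$-cost $O(R)$. It satisfies $u_l'\le1/4$ for $l$ beyond some $L\asymp R$. Choose $L'=O(R)$ with $L'\ge12L$ and $\nu_{L'}\ge12\nu_L$. Let $u''=1$ on $[L']$ and $u''=3u'$ afterwards. The choice of $L'$ ensures that $u''$ has at least three times the mass of $u'$, and that $(Tu'')_l\ge3(Tu')_l$ for $l>L'$.

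For $v\le u\le3/4$ we have $H(u|v)\asymp u\log(u/v)-u+v$, and the right side is homogeneous of degree one. Hence $u''$ has $H_+$-cost $O(R)$, which proves the claim.
\end{proof}

Let $K_n^M(r)$ be the largest mass of a profile of cost at most $r$ which satisfies $u_l=(Tu)_l$ for $l>Mr$. By~\eqref{eq:green}, the mass of such a profile is $\sum_{l\le Mr}m_ld_l$.

\begin{lemma}\label{lem:local}
Let $b\ne0$, $r\to\infty$ and $r=o(n)$. Then $0<\kappa<\infty$ and
\[
K_n^M(r)/(rm_r)\to\kappa_M,\qquad K_n(r)/(rm_r)\to\kappa .
\]
If $b<0$, then $\kappa=(1-\rho)/(\rho-1-\log\rho)$.
\end{lemma}

\begin{proof}
For $u:(0,M]\to[0,1]$, let $u_l$ be the average of $u$ over $((l-1)/r,l/r]$. The uniform convergence theorem and Karamata's theorem give
\begin{equation}\label{eq:cont}
(Tu)_{\lceil rs\rceil}-p\overline u(s)\to0,
\end{equation}
uniformly in $u$ and locally uniformly in $s>0$. By~\eqref{eq:m}, $m_{rs}/m_r\to s^{-b^+}$ locally uniformly. Also, $\sum_{l\le\eta r}m_l/(rm_r)$ is small for small $\eta$.

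Divide discrete costs by $r$ and discrete masses by $rm_r$. In both the discrete and the continuous problem, replace $u$ by $(1-\delta)u+\delta$ on the controlled interval. By convexity, this adds at most $\delta M\log(1/p)$ to the cost, and it changes the objective by at most $C_M\delta$. After this change, the second argument of $H$ lies in $[\delta p,p]$, where $H$ is bounded and Lipschitz in that argument.

By~\eqref{eq:cont} and Jensen's inequality, averaging turns such a function into a profile with the same objective and no larger cost, up to $o(1)$. Conversely, a profile gives a step function with the same objective and cost, up to $o(1)$. A small excess of cost is removed by multiplying $u$ by a constant close to $1$. This proves the first limit, and so $\liminf K_n(r)/(rm_r)\ge\kappa$.

Let $b>0$. Apply~\eqref{eq:tail} to an optimal profile with $N=\lfloor Mr\rfloor$ and $\lambda=M^{b/2}/g_r$, where $M$ is large. Since $g_N/g_r\to M^{-b}$, we get
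\[
K_n(r)\le K_n^M(r)+CM^{-b/2}rg_r .
\]
This proves the second limit. Lemma~\ref{lem:tail} and~\eqref{eq:Klow} show that $0<\kappa<\infty$.

Let $b<0$, so that $\gamma>0$, and put $h=\rho-1-\log\rho$. We have $p\mu_i\sum_{l=i}^\infty\nu_l^{-1}\to\rho$ as $i\to\infty$. Therefore every profile satisfies
\[
\sum_l(Tu)_l\le(\rho+\eps)\sum_lu_l+C_\eps .
\]
Summing~\eqref{eq:H} with $t=\log(1/\rho)$ gives $K_n(r)\le(1+o(1))r/h$.

For the reverse bound, take $u(s)=\theta\min\{s,1/s\}$, with $\theta$ small. Then $\overline u\asymp u$, and $p\overline u(s)=\rho u(s)(1+O(s^{-\gamma}))$ for $s\ge1$. Thus
\[
\int_0^M(u-p\overline u)=\theta\big((1-\rho)\log M+O(1)\big),\qquad
\int_0^MH(u|p\overline u)=\theta\big(h\log M+O(1)\big).
\]
Choosing $\theta\sim1/(h\log M)$ and letting $M\to\infty$ gives $\kappa\ge(1-\rho)/h$. In view of~\eqref{eq:m}, the two bounds match.
\end{proof}

From here to the end of Section~\ref{sec:lower}, statements that involve $\xi$ are made under Assumption~\ref{ass}, with either $p\le p_c$ or $\xi$ unbounded above.

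\begin{lemma}\label{lem:Q}
For large $n$ we have $\cQ_n(R)\ge\sqrt{RV_n(R)}$, and $Rg_R=o(\cQ_n(R))$. For each $\eps\in(0,1)$ there is $c_\eps>0$ such that $\cQ_n((1+\eps)R)\ge(1+c_\eps)\cQ_n(R)$ for large $n$.
\end{lemma}

\begin{proof}
The triple $(R/2,0,0)$ gives the first claim. If $b\le1/2$, the second follows from Lemma~\ref{lem:V}(c). If $b>1/2$, use $(0,R/2,y_n)$ with $y_n\to\infty$ and $\Lambda(y_n)\le R/2$, together with~\eqref{eq:Klow}.

For the last claim, add $\eps R/2$ to both $r_1$ and $r_2$ in an admissible triple. The cluster term grows by a fixed factor, by Lemma~\ref{lem:growth}. If $b\le1/2$, so does the Gaussian term, by Lemma~\ref{lem:V}(c). If $b>1/2$, the Gaussian term is $O(Rg_R)=o(\cQ_n(R))$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every $\eps>0$,
\[
\limsup_{n\to\infty}R^{-1}\log\bP\big(S_n\ge(1+\eps)\cQ_n(R)\big)\le-1 .
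\]
\end{proposition}

We first turn the estimates of Section~\ref{sec:cost} into bounds for the forest.

\begin{lemma}\label{lem:entropy}
For $q\ge1$, $\delta\in(0,1)$, $r\ge0$, $j\in[n]$ and $J\subset[n]$,
\[
\bE D_j^q\le C_qg_j^q,\qquad\bP\Big(Z_J>\frac{K_n(r)}{1-\delta}\Big)\le e^{-r+C_\delta|J|}.
\]
\end{lemma}

\begin{proof}
We may assume that $J\ne\emptyset$. Let $B_l$ be the indicator that $l$ is in $J$ or descends from a vertex of $J$. Then $Z_J\le\sum_lB_l$. For $l\notin J$, we have
\[
\bP(B_l=1\mid B_1,\dots,B_{l-1})=(TB)_l .
\]
Suppose that $\bP(\sum_lB_l>k)=e^{-s}>0$. Let $\bQ$ be the law of $B$ conditioned on this event, and put $u_l=\bQ(B_l=1)$. Then $\sum_lu_l>k$. The chain rule and the joint convexity of $H$ give
\[
s=\KL(\bQ|\bP)=\sum_{l\notin J}\bE_\bQ H\big(\bQ(B_l=1\mid B_1,\dots,B_{l-1})\,\big|\,(TB)_l\big)\ge\sum_{l\notin J}H(u_l|(Tu)_l).
\]
For $k=K_n(r)/(1-\delta)$, Lemma~\ref{lem:merge} produces a profile of mass greater than $K_n(r)$ and $H_+$-cost at most $s+C_\delta|J|$. Hence $s+C_\delta|J|>r$, which is the second bound.

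For $J=\{j\}$, we have $\sum_lB_l=D_j$. The profile $u$ vanishes before $j$, and $u_j=1$. Raise it after $j$ and apply~\eqref{eq:tail} with $N=j$ and $\lambda=c/g_j$. This gives $k\le Cg_j(1+s)$. So $D_j/g_j$ has a uniformly exponential tail, and the first bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\eps\in(0,1/10)$, and put
\[
x=\cQ_n(R),\qquad V=V_n(R),\qquad V'=V+\eps^2x^2/R,\qquad a=\eps^2x/R .
\]
Let $W_j=Z_j\xi_j$, and call $j$ \textit{large} if $W_j>a$.

\smallskip
\textit{Step 1: large indices are rare.} We claim that
\begin{equation}\label{eq:rare}
\sum_{j=1}^n\bP(W_j>a)^\eps=o(R).
\end{equation}
By Lemma~\ref{lem:entropy} and Markov's inequality with moments of order $3/\eps$, the $j$-th term is at most $C_\eps(g_j/a)^3$. Fix $\eta>0$. The terms with $j\le\eta R$ add up to at most $\eta R$. By Lemma~\ref{lem:V}(a), the others add up to at most
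\[
C_{\eps,\eta}\,\frac{g_R}a\cdot\frac V{a^2}.
\]
Lemma~\ref{lem:Q} gives $g_R/a\to0$ and $V/a^2\le R/\eps^4$. This proves~\eqref{eq:rare}.

\smallskip
\textit{Step 2: dividing the cost.} For $J\subset[n]$, put
\[
U_J=\sum_{j>R,\ j\notin J}\min\{W_j,a\},\qquad Y_J=\max_{j\in J}\xi_j,\qquad Y_\emptyset=0 .
\]
If $J$ is the set of large indices, then $Y_J\ge0$ and $S_n\le aR+U_J+Y_JZ_J$. For nonnegative multiples $s_1,s_2,s_3$ of $\eps R$, consider the events
\[
E_1=\big\{U_J\ge\sqrt{2s_1V'}\big\},\qquad E_2=\Big\{Z_J>\frac{K_n(s_2)}{1-\eps}\Big\},\qquad E_3=\{\Lambda(Y_J)\ge s_3\}.
\]
By convention, $E_i$ is the sure event if $s_i=0$.

For the set $J$ of large indices, choose each $s_i$ as large as possible such that $E_i$ occurs. Suppose that $s_1+s_2+s_3\le(1-3\eps)R$. Then $(s_1+\eps R,s_2+\eps R,Y_J)$ is admissible for $R$, and therefore
\[
S_n\le\eps^2x+\sqrt2\,\eps x+\frac x{1-\eps}<(1+4\eps)x .
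\]
The events $E_i$ remain true when the $s_i$ are decreased. So on $\{S_n\ge(1+4\eps)x\}$, the event $E_1\cap E_2\cap E_3$ occurs for the set of large indices and for some triple with
\begin{equation}\label{eq:grid}
(1-3\eps)R<s_1+s_2+s_3\le R .
\end{equation}
There are at most $C_\eps$ such triples.

\smallskip
\textit{Step 3: a fixed set $J$.} Fix $J$ and a triple satisfying~\eqref{eq:grid}, and take $n$ so large that $\Lambda(0)<\eps R$. The event $E_3$ depends only on $(\xi_j)_{j\in J}$, so it is independent of $E_1\cap E_2$. Since $\bP(\Lambda(\xi)\ge s)\le e^{-s}$, we have $\bP(E_3)\le e^{|J|-s_3}$.

Put $\theta=\sqrt{2s_1/V'}$, so that $\theta a\le\sqrt2\,\eps$. For $t\le\theta a$ we have $e^t\le1+t+(1+2\eps)t^2/2$. Also $\bE\min\{k\xi,a\}\le0$ for $k\ge0$. Hence
\[
\bE e^{\theta\min\{k\xi,a\}}\le1+\tfrac12(1+2\eps)\theta^2k^2 .
\]
Condition on the forest, apply Markov's inequality, and then use Lemmas~\ref{lem:BK} and~\ref{lem:V}(a). This gives
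\[
\bP(E_1\cap E_2)\le e^{-2s_1}\,\bP(E_2)\prod_{j>R}\Big(1+\tfrac12(1+2\eps)\theta^2\bE Z_j^2\Big)\le e^{-(1-2\eps)s_1}\bP(E_2).
\]
With Lemma~\ref{lem:entropy}, we conclude that
\begin{equation}\label{eq:three}
\bP(E_1\cap E_2\cap E_3)\le e^{-(1-5\eps)R+C_\eps|J|}.
\end{equation}

\smallskip
\textit{Step 4: summing over $J$.} Apply Lemma~\ref{lem:BK} to the nondecreasing function $k\mapsto\bP(k\xi>a)$. It shows that all indices in $J$ are large with probability at most $\prod_{j\in J}\bP(W_j>a)$. Combine this with~\eqref{eq:three} through the inequality $\min\{s,t\}\le s^\eps t^{1-\eps}$. Summing over $J$ and over the triples, we obtain
\[
\bP(S_n\ge(1+4\eps)x)\le C_\eps e^{-(1-6\eps)R}\prod_{j=1}^n\big(1+e^{C_\eps}\bP(W_j>a)^\eps\big).
\]
The product is $e^{o(R)}$ by~\eqref{eq:rare}. As $\eps$ is arbitrarily small, the proposition follows.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

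\begin{proposition}\label{prop:lower}
For every $\eps>0$,
\[
\liminf_{n\to\infty}R^{-1}\log\bP\big(S_n\ge(1-\eps)\cQ_n(R)\big)\ge-1 .
\]
\end{proposition}

In this section, $B_l$ is the indicator that $l$ belongs to the tree rooted at $1$. We shall use the following consequence of the data processing inequality:
\begin{equation}\label{eq:change}
-\log\bP(E)\le\frac{\KL(\bQ|\bP)+\log2}{\bQ(E)}.
\end{equation}
The first lemma realizes a profile by a change of measure. The second constructs the forest that we need.

\begin{lemma}\label{lem:tilt}
For $\delta\in(0,1)$ there is a sequence $e_N=o(N)$, with $e_N=O(\log^2N)$ if $\gamma>0$, that has the following property. For every $u\in[0,1]^N$ of cost at most $r$, there is a product law $\bQ$ of $(B_1,\dots,B_N)$ with
\[
\bQ(B_l=1)\ge(1-\delta)u_l\quad\text{for all $l\le N$},\qquad\KL(\bQ|\bP)\le r+e_N .
\]
\end{lemma}

\begin{lemma}\label{lem:event}
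Fix $\eps\in(0,1)$, and let $\eps R\le r\le2R$. If $p=\hp$, assume that $R/\log^2n\to\infty$. There is an event, depending on the forest and of probability at least $e^{-r-o(R)}$, on which $Z_1\ge(1-\eps)K_n(r)$ and, if $b\le1/2$,
\begin{equation}\label{eq:small}
\sum_{j\ge2}Z_j^2\one_{\{Z_j\le L_n\}}\ge(1-\eps)V_n(R).
\end{equation}
Here $L_n$ is deterministic, and $L_n^2=o(V_n(R)/R)$. If $p=\hp$, then~\eqref{eq:small} alone holds with probability tending to one, without the extra assumption on $R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $\cD$ be the set of integers in $\bigcup_{k\ge0}[2^k,2^k+k_0)$. If $k_0=k_0(\delta)$ is large, then
\begin{equation}\label{eq:skel}
\max_{i<l}\mu_i\le\delta\sum_{i\in\cD,\ i<l}\mu_i\qquad\text{for all }l\notin\cD .
\end{equation}
Indeed, if $2k_0\le i<l$, the dyadic block of $i$ contains $k_0$ points of $\cD$ below $l$, with weights comparable to $\mu_i$. The remaining $i$ are covered by $\max_{i<2k_0}\mu_i=o(\nu_{k_0})$.

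Put $\tilde u=(1-\delta)u$, whose cost is at most $r$ by convexity. Under $\bQ$, let the $B_l$ be independent, with mean $q_l=1$ on $\cD$ and $q_l=\tilde u_l$ elsewhere. Then
\[
\KL(\bQ|\bP)=\sum_{l=2}^N\bE_\bQ H(q_l|(TB)_l).
\]
Since $B_1=1$, each term is at most $C\log N$. So the terms with $l\in\cD$ contribute $O(\log^2N)$.

Fix $l\notin\cD$. Write $\sum_{i<l}\mu_iB_i=w+Y$, where the constant $w$ is the part coming from $\cD$. Let $w_0=\max_{i<l}\mu_i$ and $w_1=w-w_0$, so that $w_1\ge(1-\delta)w>0$ by~\eqref{eq:skel}. By independence,
\begin{align*}
1&=\bE_\bQ\frac{w_1}{w_1+Y}+\sum_{i<l,\ i\notin\cD}\mu_i\tilde u_i\,\bE_\bQ\frac1{w_1+\mu_i+Y-\mu_iB_i}\\
&\ge(w_1+\bE_\bQ Y)\,\bE_\bQ\frac1{w+Y}.
\end{align*}
Now $w_1+\bE_\bQ Y\ge\sum_{i<l}\mu_i\tilde u_i$. So Jensen's inequality gives
\[
\bE_\bQ[-\log(TB)_l]\le-\log(T\tilde u)_l .
\]
Next, $\bE_\bQ(TB)_l\le(T\tilde u)_l+(T\one_\cD)_l$, and $\Var_\bQ(TB)_l\le(T\one_\cD)_l$ by~\eqref{eq:skel}. The function $-\log(1-v)$ is increasing and has bounded first and second derivatives on $[0,p]$. Combining these facts,
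\[
\bE_\bQ H(\tilde u_l|(TB)_l)\le H(\tilde u_l|(T\tilde u)_l)+C(T\one_\cD)_l .
\]
Finally, $(T\one_\cD)_l\to0$, so the errors add up to $o(N)$. If $\gamma>0$, then $\mu_i\sum_{l\ge i}\nu_l^{-1}$ is bounded, and they add up to $O(\log N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:event}]
Write $K=K_n(r)$ and $V=V_n(R)$.

\smallskip
\textit{The case $b\ne0$.} By Lemma~\ref{lem:local}, we have $K\asymp rm_r$, and we can fix $M$ with $K_n^M(r)\ge(1-\eps/4)K$ for large $n$. Let $N=\lfloor Mr\rfloor$, and let $u$ attain $K_n^M(r)$. Let $\bQ$ be given by Lemma~\ref{lem:tilt} with $\delta=\eps/4$. Splitting the descendants according to where their ancestral line enters $[N]$, we have
\[
\bE(Z_1|\cF_N)=\sum_{l\le N}c_lB_l,\qquad c_l=1+(m_N-1)\frac{\mu_l}{\mu_N}.
\]
The same linear relation holds for the profile, so $\sum_{l\le N}c_lu_l=K_n^M(r)$. Moreover, $\sum_lc_l=O(Nm_N)$ and $\max_lc_l=o(Nm_N)$. By Chebyshev's inequality, the event
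\[
E=\Big\{\sum_{l\le N}c_lB_l\ge(1-3\eps/4)K\Big\}\in\cF_N
\]
has $\bQ(E)\to1$. Hence $\bP(E)\ge e^{-r-o(R)}$ by~\eqref{eq:change}.

By~\eqref{eq:green}, $Z_1-\bE(Z_1|\cF_N)=\sum_{l>N}m_l(B_l-(TB)_l)$, a sum of martingale differences. Thus
\[
\Var(Z_1|\cF_N)\le\sum_{l>N}m_l^2\sum_{i\le N}G(i,l)\le CNm_N^2=o(K^2).
\]
The second inequality follows from~\eqref{eq:g} if $b>0$, and from the boundedness of $m_l$ if $b<0$. So, given $E$, we have $Z_1\ge(1-\eps)K$ with probability tending to one.

Suppose that also $b\le1/2$. By Lemma~\ref{lem:V}(c), we can choose $L_n$ with $g_N=o(L_n)$ and $L_n^2=o(V/R)$. Lemmas~\ref{lem:entropy} and~\ref{lem:V}(a) give $\sum_{j>N}\bE Z_j^4\le Cg_N^2V$. The variables $Z_j^2$ are pairwise nonpositively correlated, by Lemma~\ref{lem:BK}. Therefore
\[
\Var\Big(\sum_{j>N}Z_j^2\Big)=o(V^2),\qquad\bE\sum_{j>N}Z_j^2\one_{\{Z_j>L_n\}}=o(V).
\]
With Lemma~\ref{lem:V}(c), this shows that $V^{-1}\sum_{j>N}Z_j^2\one_{\{Z_j\le L_n\}}\to1$ in probability. This sum is independent of $\cF_N$. So, given $E$, the bound~\eqref{eq:small} also holds with probability tending to one.

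\smallskip
\textit{The case $b=0$.} Here $\gamma>0$ and $V\asymp n$. Apply Lemma~\ref{lem:tilt} with $N=n$ and $\delta=\eps/2$ to a profile attaining $K$. Chebyshev's inequality and~\eqref{eq:change} give
\[
\bP(Z_1\ge(1-\eps)K)\ge e^{-r-o(R)}.
\]
Take $L_n$ to be a large constant $L$. Since $\sum_j\bE Z_j^4\le Cn$, Lemma~\ref{lem:V}(c) shows that the left side of~\eqref{eq:small} has mean at least $(1-\eps/2)V$. Changing the coordinate of one vertex alters at most two of the $Z_j$, so it changes that sum by at most $2L^2$. By the bounded differences inequality~\cite{Mc}, the bound~\eqref{eq:small} fails with probability at most $e^{-cn}$. This is negligible compared with $e^{-r-o(R)}$, because $R=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a small $\eps>0$, and choose an admissible triple $(r_1,r_2,y)$ whose value is at least $(1-\eps)\cQ_n(R)$. If $p=\hp$, we may pass to subsequences and assume that $R/\log^2n$ either tends to infinity or is bounded. We leave the bounded case to the end.

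Apply Lemma~\ref{lem:event} with $r=r_2+\eps R$, and condition on a forest in the resulting event. With probability $e^{-\Lambda(y)}$ we have $\xi_1\ge y$, and then
\[
Z_1\xi_1\ge(1-\eps)yK_n(r_2).
\]
The sum $\sum_{j\ge2}Z_j\xi_j$ is conditionally independent of $\xi_1$. If $b\le1/2$, Lemma~\ref{lem:weights}(b), applied with $r_1+\eps R$, shows that
\[
\sum_{j\ge2}Z_j\xi_j\ge\sqrt{2r_1(1-\eps)V_n(R)}
\]
with probability at least $e^{-r_1-\eps R-o(R)}$. If $b>1/2$, this sum is nonnegative with probability at least $c$, while the Gaussian term is $o(\cQ_n(R))$. In both cases, for large $n$,
\[
\bP\big(S_n\ge(1-3\eps)\cQ_n(R)\big)\ge e^{-(1+2\eps+o(1))R}.
\]

Finally, let $p=\hp$ and $R=O(\log^2n)$. Assumption~\ref{ass} gives $y\le n^{o(1)}$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:neg}
yK_n(r_2)\le n^{1/10+o(1)}=o(\sqrt n).
\end{equation}
So the cluster term is $o(\cQ_n(R))$. The same bound now follows from~\eqref{eq:small} alone, by applying Lemma~\ref{lem:weights}(b) to the whole sum $S_n$. As $\eps$ is arbitrarily small, the proof is complete.
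\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R=\cR_n(x_n)$. For fixed $R_0$, Lemma~\ref{lem:tail} and $g_1^2\le CV_n(0)$ show that $\cQ_n\le C_{R_0}\sqrt{V_n(0)}$ on $[\Lambda(0),R_0]$. Hence $R\to\infty$.

Fix $\delta\in(0,1/2)$. In case (i), the bound~\eqref{eq:Klow} gives $\cQ_n(\delta n)/n\to\infty$. In case (ii), $V_n(\delta n)\ge n/2$ gives $\cQ_n(\delta n)\ge c_\delta n$. Hence $R=o(n)$.

Fix a small $\eps>0$. By the definition of $R$ and Lemma~\ref{lem:Q},
\[
x_n>\cQ_n((1-\eps)R)\ge(1+c_\eps)\cQ_n((1-2\eps)R).
\]
So Proposition~\ref{prop:upper} gives $\bP(S_n\ge x_n)\le e^{-(1-2\eps-o(1))R}$. On the other hand, some $R'\in[R,R+1]$ satisfies $\cQ_n(R')\ge x_n$, and then
\begin{equation}\label{eq:above}
\cQ_n((1+\eps)R')\ge(1+c_\eps)x_n .
\end{equation}
Proposition~\ref{prop:lower} gives $\bP(S_n\ge x_n)\ge e^{-(1+\eps+o(1))R}$.
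\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
By~\eqref{eq:g}, $\Var S_n\le Cng_1=o(n^2)$, so Theorem~\ref{thm:main} applies. Let $R=\cR_n(nx)$, and let $R^*$ be the infimum in the corollary. Clearly $R^*\ge R$.

We have $RV_n(R)\le CRg_Rn=o(n^2)$, so the Gaussian term is $o(n)$. By~\eqref{eq:above}, there are $r,y$ with
\[
r+\Lambda(y)\le(1+\eps)(R+1),\qquad yK_n(r)\ge(1+c_\eps/2)nx .
\]
Hence $R^*\sim R$. If $p=\hp$, then $R/\log^2n\to\infty$ by~\eqref{eq:neg}. Lemma~\ref{lem:event}, with a sufficiently small accuracy parameter, now gives
\[
\bP(Z_1\xi_1\ge nx)\ge e^{-(1+2\eps+o(1))R}.
\]
Conversely, $\bP(S_n\ge nx)\ge c\,\bP(Z_1\xi_1\ge nx)$ by Lemma~\ref{lem:weights}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The relation $-\log\bP(Z_1\ge K_n(r))\sim r$ follows from Lemma~\ref{lem:entropy} with $J=\{1\}$ and from Lemma~\ref{lem:event}. The factors $1-\delta$ and $1-\eps$ in those lemmas are removed by Lemma~\ref{lem:growth}. Parts (a) and (c) follow from Lemma~\ref{lem:local} and~\eqref{eq:m}. Part (b) is proved in the appendix.

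For uniform memory, induction on $n$ gives
\[
\bE[Z_1(Z_1+1)\cdots(Z_1+k-1)]=k!\prod_{l<n}(1+kp/l).
\]
So $Z_1/n^p$ converges in law to the Mittag-Leffler variable $W$, which has moments $k!/\Gamma(1+kp)$. We have $\log\bE e^{tW}\sim t^{1/p}$ as $t\to\infty$. Kasahara's Tauberian theorem~\cite[Section 4.12]{BGT} turns this into
\[
-\log\bP(W\ge w)\sim(1-p)p^{p/(1-p)}w^{1/(1-p)}.
\]
Let $r\to\infty$ slowly enough, and compare with $K_n(r)\sim\kappa n^pr^{1-p}$. This gives $(1-p)p^{p/(1-p)}\kappa^{1/(1-p)}=1$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
(a) With probability at least $p^{\eps n}$, all the first $\lceil\eps n\rceil$ steps originate from $\xi_1$. Given the forest, Markov's inequality shows that $\sum_{j\ge2}Z_j\xi_j\ge-2n\bE|\xi|$ with probability at least $1/2$. Therefore
\[
\bP(S_n\ge nx)\ge\tfrac12p^{\eps n}\,\bP\big(\eps\xi\ge x+2\bE|\xi|\big),
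\]
and $\eps>0$ is arbitrary.

(b) Replace $\xi$ by $\max\{\xi,-k\}$, with $k$ so large that the mean is below $x/2$, and recenter. This reduces the claim to bounded $\xi$, with $x/2$ in place of $x$. Then the differences in $S_n=\sum_lm_l\Delta_l$ are bounded. For small $\delta$, the terms with $l\le\delta n$ contribute at most $C\delta ng_{\delta n}\le nx/4$. The remaining $m_l$ are bounded by $C_\delta$, and Azuma's inequality applies.

(c) First let $\sF$ be any law with finite support, not necessarily centered. For $l\ge2$, the conditional law of $X_l$ given the past is $(1-p)\sF+(T\delta_X)_l$, where $\delta_X=(\delta_{X_i})_i$. Its weights are bounded below. So the relative entropy with respect to such laws is bounded and uniformly continuous.

Let $\sq_l$ be the law of $X_l$ given $S_n\ge nx$. As in Lemma~\ref{lem:entropy}, and by~\eqref{eq:cont} with $r=n$,
\[
-\log\bP(S_n\ge nx)\ge\sum_{l\ge2}\KL\big(\sq_l\,\big|\,(1-p)\sF+(T\sq)_l\big)\ge nI(x)-o(n).
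\]
Conversely, take a family that is admissible for $I(x+\delta)$. Under $\bQ$, let the $X_l$ be independent, with laws given by the averages of this family over $((l-1)/n,l/n]$. The variances of $(T\delta_X)_l$ tend to zero. So, by~\eqref{eq:cont} and convexity, $n^{-1}\KL(\bQ|\bP)$ is at most the cost of the family plus $o(1)$. Since $\bQ(S_n\ge nx)\to1$, the bound~\eqref{eq:change} gives $-\log\bP(S_n\ge nx)\le nI(x+\delta)+o(n)$.

For general bounded $\xi$, partition the support into finitely many sets of positive probability and diameter at most $\delta$. Round each innovation to a fixed point of its set. The result is an SRRW-RVM within distance $\delta n$ of $S_n$. Let $I_\delta$ be its rate function. Rounding a family does not increase its cost. Spreading a rounded family according to the conditional laws of $\sF$ on the sets preserves its cost. Hence
\[
I(z-\delta)\le I_\delta(z)\le I(z+\delta)\qquad\text{for all }z .
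\]
The function $I$ is convex. It is at most $\log(1/p)$ below $\operatorname{ess\,sup}\xi$, as a constant point mass shows, so it is continuous there. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Some Illustrative Examples}\label{sec:examples}

In this section, $\xi$ is centered and has unit variance.

\begin{example}[Weibull tails]\label{ex:weibull}
Let $\mu_n=n^\gamma$ and $\Lambda(y)\sim\lambda y^\tau$, with $\lambda,\tau>0$, and put $B=1-b^+$. In the relevant range of $r$, Theorem~\ref{thm:K} gives $K_n(r)\sim A_nr^B$, with $A_n$ as in Table~\ref{tab}. Minimizing in Corollary~\ref{cor:first}, we obtain
\[
-\log\bP(S_n\ge nx)\sim\Big(1+\frac1{B\tau}\Big)\Big(\lambda B\tau\,\Big(\frac{nx}{A_n}\Big)^\tau\Big)^{1/(1+B\tau)}.
\]
The exponent of the speed is constant in $p$ up to $\hp$ and strictly decreasing afterwards.
\end{example}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
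\begin{tabular}{|c|c|c|}
\hline
\textbf{Regime}&$\boldsymbol{A_n}$&\textbf{Speed}\\
\hline\hline
$p<\hp$&$(\rho-1-\log\rho)^{-1}$&$n^{\tau/(1+\tau)}$\\
\hline
$p=\hp$&$2\gamma^2\pi^{-2}(1+\tau)^{-2}\log^2n$&$(n/\log^2n)^{\tau/(1+\tau)}$\\
\hline
$p>\hp$&$\kappa(\gamma+b)n^b/b$&$n^{\tau(1-b)/(1+\tau(1-b))}$\\
\hline
\end{tabular}
\smallskip
\caption{Speed of linear deviations in Example~\ref{ex:weibull}}\label{tab}
\end{table}

\begin{example}[Gaussian innovations and uniform memory]
Take $\gamma=0$, $\tau=2$ and $\lambda=1/2$ above. For all $p\in(0,1)$ and $x>0$,
\[
\lim_{n\to\infty}n^{-\frac{2-2p}{3-2p}}\log\bP(S_n\ge nx)=-\Big(\frac32-p\Big)(p^px)^{\frac2{3-2p}}.
\]
The rate function is strictly concave on $(0,\infty)$ for $p<1/2$, linear for $p=1/2$ and strictly convex for $p>1/2$.
\end{example}

\begin{example}[The range of the Gaussian rate]
In Example~\ref{ex:weibull}, let $p<p_c$ and $p\ne\hp$. The largest Gaussian and cluster terms have orders $\sqrt{Rn}$ and $n^{b^+}R^{B+1/\tau}$. They balance at deviations of order $n^\chi$, where
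\[
\chi=\frac{1+\tau(1-2b^+)}{2+\tau(1-2b^+)}.
\]
Thus $-\log\bP(S_n\ge x_n)\sim x_n^2/(2\varsigma^2n)$ for $\sqrt n\ll x_n\ll n^\chi$. For $n^\chi\ll x_n=O(n)$, the left side is $o(x_n^2/n)$.
\end{example}

\begin{example}[The critical regime]
Let the memory be uniform, let $p=1/2$, and let $\xi$ be bounded. Then $V_n(R)\sim n\log(n/R)$, and the cluster term is negligible. For $1/2<\chi<1$,
\[
-\log\bP(S_n\ge n^\chi)\sim\frac{n^{2\chi-1}}{4(1-\chi)\log n}.
\]
This exceeds the prediction of the central limit theorem by the factor $1/(2-2\chi)$.
\end{example}

\appendix
\section{}

We prove Theorem~\ref{thm:K}(b). Put $L=\log(n/r)$, so that $L\to\infty$ and $1/r=o(L^{-2})$. The hypotheses give
\begin{equation}\label{eq:kernel}
p\mu_i/\nu_{l-1}=\gamma i^\gamma l^{-\gamma-1}(1+O(1/i)),\qquad i<l .
\end{equation}
Fix $\eps\in(0,1)$. Constants below may depend on $\eps$.

\smallskip
\textit{Upper bound.} Let $\omega=(1-\eps)\pi/(2L)$ and $\theta=2\omega^2/\gamma^2$, and put
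\[
f(z)=\theta+\frac{2\omega}\gamma\tan(\omega z),\qquad0\le z\le L .
\]
Then $f=O(1/L)$ and $f'/\gamma=\theta+(f-\theta)^2/2$. Hence $e^f-1=f+f'/\gamma-\theta+O(L^{-3})$, and
\[
\gamma\int_0^ze^{-\gamma(z-w)}(e^{f(w)}-1)\,dw=f(z)-\theta+O(L^{-3}).
\]
Put $t_l=f(\log(n/l))$ for $l>r$. By~\eqref{eq:kernel},
\[
\sum_{\max\{i,r\}<l\le n}\frac{p\mu_i}{\nu_{l-1}}(e^{t_l}-1)=
\begin{cases}t_i-\theta+O(L^{-3}),&i>r,\\O(1/L),&i\le r.\end{cases}
\]
Let $u$ have cost at most $r$. Summing~\eqref{eq:H} with $t=t_l$ over $l>r$ gives
\[
r\ge\big(\theta-O(L^{-3})\big)\sum_{i>r}u_i-O(r/L).
\]
Therefore $K_n(r)\le(1+o(1))r/\theta=(1+o(1))(1-\eps)^{-2}\,2\gamma^2\pi^{-2}rL^2$.

\smallskip
\textit{Lower bound.} Now let $\omega=\pi/(2L)$ and $A=4(1-\eps)\gamma^2\pi^{-2}rL$. Put
\[
F(z)=\begin{cases}L^{-3/2}e^{2z},&z<0,\\ \sin^2(\omega z)+L^{-3/2},&0\le z\le L,\end{cases}
\qquad z_l=\log\frac lr,\qquad u_l=\frac{AF(z_l)}l .
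\]
Then $\max_lu_l\to0$, and the mass is asymptotic to $AL/2$. The function $F$ is increasing, with bounded logarithmic derivative, so $(Tu)_l\asymp u_l$ for $l\ge2$. Consequently, the indices with $z_l\le L^{1/8}$ cost at most a constant times their mass, which is $O(AL^{-11/8})=o(r)$.

For $z_l>L^{1/8}$, formula~\eqref{eq:kernel} and Taylor expansion give
\[
\frac{l(Tu)_l}A=\gamma\int_0^\infty e^{-\gamma w}F(z_l-w)\,dw+O(1/r)=F(z_l)-\frac{F'(z_l)}\gamma+O(L^{-2}).
\]
For $z\ge0$ we have $F\ge L^{-3/2}$ and $F'^2/F\le4\omega^2\cos^2(\omega z)$. So $(Tu)_l/u_l\to1$ uniformly over these $l$, and
\[
H(u_l|(Tu)_l)=(1+o(1))\frac{(u_l-(Tu)_l)^2}{2u_l}.
\]
The total cost is therefore at most
\[
(1+o(1))\,A\int_0^L\frac{2\omega^2}{\gamma^2}\cos^2(\omega z)\,dz+o(r)=(1-\eps+o(1))r .
\]
Hence $K_n(r)\ge(1-\eps-o(1))\,2\gamma^2\pi^{-2}rL^2$. Letting $\eps\to0$ in both bounds completes the proof.\qed

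\end{document}
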